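\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tor}{\dashrightarrow}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\adp}{adp}

\title{The classification of Bronowski threefolds\\ and of threefolds with one apparent double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
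\maketitle

\section*{Introduction}

An irreducible variety $X\subset\P^{2n+1}$ of dimension $n$ has \emph{one apparent double point}, or is \emph{OADP}, when a general point of $\P^{2n+1}$ lies on exactly one of its secant lines. It is a \emph{Bronowski variety} when the projection from a general tangent space maps it birationally onto $\P^n$. The first property implies the second \cite{cmr,cr06}, and Bronowski \cite{br} asserted the converse.

The twisted cubic is the only OADP curve. Surfaces were studied by Severi and Russo (see \cite{ru}) and, with arbitrary singularities, by Ciliberto and Russo \cite{cr}. The smooth OADP threefolds were determined by Ciliberto, Mella and Russo \cite{cmr}.

For singular threefolds the results have been partial. They are organized by the degree $\delta$ of the fundamental surface, the image under the tangential projection of the exceptional divisor over the point of tangency. Normal, linearly normal varieties with $\delta=1$ are studied in \cite{cr}. Cesca Filho \cite{ce} treats $\delta=2,3,4$ under his hypothesis (H): $X$ is normal, and the inverse of the tangential projection is given by forms of degree $2\delta+1$. For $\delta=3,4$ he also restricts the base scheme of these forms. He obtains threefolds of degrees seven, eight and nine. Later, Massarenti and Mella \cite{mm} disproved Bronowski's assertion by means of the secant threefold of the rational normal septic. They conjectured that the assertion holds when the Gauss map is non-degenerate.

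This paper classifies Bronowski threefolds and OADP threefolds with no additional hypothesis. We assume neither (H), nor normality, nor linear normality, nor that the fundamental surface exists. The results are as follows.

\begin{itemize}
\item A non-defective threefold in $\P^7$ is OADP if and only if it belongs to one of the five explicit families (I)--(V) of Section \ref{sec:examples} (Theorem \ref{main}).
\item The Bronowski threefolds that are not OADP are the example of \cite{mm} and the joins of a twisted cubic $\Gamma$ with a curve that projects from $\spn{\Gamma}$ birationally onto a twisted cubic (Theorem \ref{main}).
\item For secant lines of $n$-folds in $\P^{2n+1}$, the conjecture of Massarenti and Mella is true for $n\le3$ and false for every $n\ge4$ (Corollary \ref{cor} and Example \ref{dim4}).
\end{itemize}

Hypothesis (H) says that the inverse of the tangential projection has poles only on the fundamental surface. We allow other poles, and control them by letting the point of tangency move: the second fundamental form then constrains both the poles and the base scheme. Outside a few explicit cases, it follows that no section of the adjoint bundle $K+2H$ is singular at a general point. The sectional genus is then at most four, and the adjoint map identifies $X$. The use of adjunction in this problem, and the method of counting secants on slices, follow \cite{cmr} and \cite{edge}.

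Section \ref{sec:prelim} contains the examples and the general lemmas, and Section \ref{sec:surf} treats surfaces. Section \ref{sec:II} proves the statement on $K+2H$, and Section \ref{sec:genus} draws its consequences. The classification is assembled in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and basic facts}

Varieties are irreducible and projective over $\C$. Throughout, $X\subset\P(V)$ has dimension $n$ and $\dim V=2n+2$. We write $\hX\subset V$ for the affine cone, $T_x\subset V$ for its tangent space at $x$, and $t_x=T_x/\spn{x}$. The projection from a subspace $W\subset V$ is $\pi_W$, and $\tau_x=\pi_{T_x}|_X$. The number of secant lines through a general point is $\adp(X)$.

By Terracini's lemma, $X$ is \emph{non-defective}, that is $\adp(X)>0$, exactly when $V=T_x\oplus T_y$ for general $x,y$. In that case $X$ spans $\P(V)$ and is not a cone, and every secant through a general point joins a general pair of points of $X$. Bronowski varieties are rational and non-defective.

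We let $\nu:\tX\to X$ be a resolution, $K$ its canonical class and $H$ the hyperplane class. The complete system $|H|$ maps $\tX$ onto a variety $X'\subset\P^N$, and $X$ is a projection of $X'$ from a centre disjoint from $X'$. On a rational normal scroll $S(a_0,\dots,a_r)$, classes $aH+bF$ are taken on the associated projective bundle, $F$ being a fibre.

The second fundamental form at a general point is $\II:S^2t_x\to V/T_x$. We also view it as a vector space of quadrics, of dimension $\dim\II$. The \emph{rank} of a direction $g\in\P(t_x)$ is $\dim\II(g,t_x)$, and $g$ is \emph{asymptotic} if $\II(g,g)=0$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Under a birational map of normal varieties, at most one prime divisor is mapped onto a given prime divisor, and the map is an isomorphism at its general point.
\item[(F2)] (See \cite{gh}.) General fibres of the Gauss map are linear, and their tangent directions are those of rank zero. A developable surface is a cone or the tangent surface of a curve. The partial derivatives of a member of the $(k+1)$-th fundamental form belong to the $k$-th. If the $(k+1)$-th form vanishes, the variety lies in its $k$-th osculating space. A threefold with $\dim\II\ge2$ whose conics $\II$ have a fixed line is a scroll in planes \cite[(3.21)]{gh}.
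\item[(F3)] (See \cite{eh}.) Let $t$ be a non-constant rational function on a non-degenerate variety. If $\lambda_1,\dots,\lambda_c$ are independent linear forms such that the $t\lambda_i$ are again linear forms, then the $2\times2$ minors of the matrix with rows $(\lambda_i)$, $(t\lambda_i)$ define a rational normal scroll of degree $c$ and codimension $c-1$. Varieties of minimal degree are quadrics, rational normal scrolls, or cones over the Veronese surface.
\end{itemize}

\subsection{OADP threefolds}\label{sec:examples}

Let $\dim W=2r$ with $0<r<n$. A non-defective $X$ is a \emph{Verra variety over} $Y=\pi_W(X)$ if the general fibre of $X\tor Y$ is a linear $\P^r$. Then $\adp(X)=\adp(Y)$: once the images of $x$ and $y$ in $\widehat Y$ are fixed, the equation $x+y=p$ is linear. For OADP bases this is Verra's construction \cite[\S3]{cr}.

We consider the following families of threefolds in $\P^7$. They are not disjoint.

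\begin{itemize}
\item[(I)] Verra threefolds over a twisted cubic or over an OADP surface. These surfaces are listed in Proposition \ref{surfaces}.
\item[(II)] Divisors of bidegree $(2,1)$, $(0,2)$ or $(1,2)$ on the Segre variety $\P^1\times\P^3$. The first include $S(1,1,3)$ and $S(1,2,2)$.
\item[(III)] Projections of a divisor $X'\subset\P^8$ of class $2H-2F$ on $S(1,1,1,2)$, $S(0,1,2,2)$ or $S(0,1,1,3)$ from a singular point of $\Sec X'$.
\item[(IV)] Scrolls in lines over $\P^2$ of one of two forms, where $a\in\C^3$ is general:
\[ \{(q(a)\,k\otimes a,\ P(a)k): k\in\C^2\}, \]
with $q\ne0$ a quadric and $P$ a $2\times2$ matrix of cubics such that $q$ divides $\det P$; or
\[ \{(a_0^2,a_0a_1,a_0a_2,a_1^2,a_1a_2,\ w): w\in\C^3,\ w\wedge z(a)=r(a)\}, \]
with $z\neq0$ a vector of quadrics and $r$ a bivector of quartics such that $r\wedge z=0$.
\item[(V)] Images of $\P^3$ under a space of cubics $l\Lambda+\spn{c}$. Here $l$ is linear, $c$ is cubic, and $\Lambda$ is the space of quadrics annihilated by one of the following subspaces of $S^2\C^4$:
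\[ O=\spn{u^2,v^2,w^2}\ \ (u,v,w\text{ independent}),\qquad O=\spn{v^2,va,w^2+vb}\ \ (a,w\notin\spn v).\]
\end{itemize}

We also consider two kinds of joins.
\begin{itemize}
\item[(J1)] The secant variety of the rational normal curve of degree seven.
\item[(J2)] The join of a twisted cubic $\Gamma$ with a curve that projects from $\spn\Gamma$ birationally onto a twisted cubic.
\end{itemize}

\begin{lemma}\label{slices}
Let $X$ be non-defective and let $\phi=(a_0:\dots:a_r):X\tor\P^r$ be non-constant. Suppose that $V^*$ contains all the products $k_0a_j,k_1a_j$, where $k_1/k_0$ is non-constant. Then the line $\spn{\phi(x),\phi(y)}$ is the same for all secants $\spn{x,y}$ through a general point. In particular, $X$ is OADP if $r\ge2$, $\phi$ is dominant, and the preimage of a general line is a curve of degree $\le3$ or a surface of degree $\le4$.
\end{lemma}
\begin{proof}
The line is the row space of the matrix of linear forms $(k_ia_j)$ at the given point. In the second statement the preimage is irreducible by Bertini's theorem, and its general tangent spaces are disjoint. So it is a twisted cubic or a smooth quartic scroll in $\P^5$, and both are OADP.
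\end{proof}

\begin{lemma}\label{quartic}
A non-defective divisor of class $2H-F$ or $2H-2F$ on $S(1,1,1,1)$ or $S(0,1,1,2)$ belongs to \textup{(II)} or \textup{(V)}.
\end{lemma}
\begin{proof}
The first scroll is $\P^1\times\P^3$. The second is the cone over the image of $\P^3$ under the quadrics containing a line, whose annihilator is $\spn{v^2,vw,w^2}$. Let $y$ be the extra coordinate of the cone. A divisor of class $2H-F$ which is not a cone has equation $yl=c$, with $l$ linear and $c$ cubic on $\P^3$, so it lies in (V). One of class $2H-2F$ has equation $y=q$ with $q$ quadratic. It is then a projection of the quadratic Veronese threefold, which is defective.
\end{proof}

\begin{prop}\label{converse}
Every non-defective threefold in \textup{(I)--(V)} is OADP. The threefolds \textup{(J1)} and \textup{(J2)} are Bronowski and not OADP.
\end{prop}
\begin{proof}
Family (I) was treated above. In (II), Lemma \ref{slices} reduces the count to the curve cut on a general quadric $\P^1\times\ell$, which is a twisted cubic or a pair of skew lines. In (IV), the Pl\"ucker coordinates of the rulings can be taken to be quartics in $a$, so Lemma \ref{slices} applies to the map to $\P^2$.

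For (V), we first note that a general tensor of rank two is determined by its class modulo $O$. For the first $O$, each of the three unknown diagonal entries is determined by a $3\times3$ minor not involving the other two. For the second, the vanishing of the determinant modulo $v$ determines the coefficient of $w^2+vb$. This gives the three-dimensional space $U_0$ spanned by $v$ and the image of the tensor. Membership in $S^2U_0$ determines the coefficient of $va$, and the vanishing of the determinant on $U_0$ determines that of $v^2$. Hence all secants through a general point come from a single line of $\P^3$. Its image has degree at most three, and we conclude as in Lemma \ref{slices}.

In (III), $\Sec X'$ is a hypersurface, say of degree $D$, and a general $x\in X'$ is not a vertex of it. The projection of $X'$ from $x$ is therefore non-defective. It has class $2H-F$ on one of the scrolls of Lemma \ref{quartic}, so it is OADP. Consequently a general point of $\Sec X'$ lies on one secant, and $\Sec X'$ has multiplicity $D-1$ along $X'$. It then has multiplicity at least $D-2$ along each secant, so $D\le3$. No quadric contains the secant variety of a non-degenerate variety. Thus
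\begin{equation}\label{cubic}
\Sec X'\text{ is a cubic hypersurface singular along }X'.
\end{equation}
The centre of projection is a double point, since $X$ is non-defective. So $\Sec X'$ projects birationally and $X$ is OADP.

Case (J1) is in \cite[Theorem 1.3]{mm}. In (J2), a general vector is uniquely a sum of two vectors from each of the two curves, as one sees by working first modulo $\spn\Gamma$ and then in $\spn\Gamma$. They can be paired in two ways, so $\adp(X)=2$. The same two steps invert $\tau_x$.
\end{proof}

\subsection{The tangential projection}

From now until Section \ref{sec:class}, $X$ is a Bronowski variety and $x\in X$ is general. For an algebraic family of subspaces $W_b\subset V$, $b\in B$, and for $y\in W_b$, let $\psi_y:t_bB\to V/W_b$ be the derivative, modulo $W_b$, of any local section through $y$.

\begin{lemma}\label{motion}
Let $b$ be general. At every point $y\in\nu^{-1}(\P(W_b))$, the differential of the equations $W_b^\perp$ is a map $t_y\tX\to V/W_b$ whose image contains that of $\psi_{\nu(y)}$.
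\end{lemma}
\begin{proof}
Stratify $\{(y,b):\nu(y)\in \P(W_b)\}$ by smooth varieties. By generic smoothness, every point over a general $b$ lies on a local section $y(b)$. Now differentiate $\nu(y(b))$.
\end{proof}

Let $X_1\to\tX$ be the blow up of $x$, with exceptional divisor $E$. Put $M=H-2E$, and let $\mathfrak b$ be the base ideal of $T_x^\perp\subset H^0(M)$. The projection from $x$ is a morphism on $X_1$. It sends each point $y$ lying over $\P(T_x)$ to a direction $g(y)\in\P(t_x)$. At a base point $y$,
\begin{equation}\label{db}
\operatorname{im}(d_y\mathfrak b)\supset\II(g(y),t_x).
\end{equation}
Off $E$ this is Lemma \ref{motion} for the family of tangent spaces. On $E$ it holds because $\mathfrak b|_E$ is generated by $\II$.

Let $\sigma(x,p)$ be the point of $\hX$ congruent to $p$ modulo $T_x$. This is a rational function on $X\times V$. A prime divisor $G\subset\P(V/T_x)$ is \emph{polar} if $\sigma(x,\cdot)$ has a pole along it, that is, if its centre on $X$ lies in $\P(T_x)$. A general point of $G$ then determines a point of $X_1$, hence a direction $g$.

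\begin{lemma}\label{tangent}
The tangent hyperplane to a polar divisor at a general point contains $\II(g,t_x)$.
\end{lemma}
\begin{proof}
Let $\gamma(x,p)$ be a local equation of the polar divisor as $x$ varies, and let $m\ge1$ be the order of the pole of $\sigma$. Modulo $x$, the direction of $\sigma$ tends to $g\in \P(t_x)$, while modulo $T_x$ we have $\sigma=p$. Hence the class of $\sigma-p$ in $t_x$ has a pole of some order $j\ge1$, with leading coefficient $g$.

Let $\xi$ be a vector field on $X$. Modulo $T_x$ we have $\partial_\xi\sigma\equiv\II(\xi,\sigma-p)$ and $d_p\sigma(q)\equiv q$. Both derivatives lie in $T_\sigma$, which is complementary to $T_x$. Therefore
\[ \partial_\xi\sigma=d_p\sigma\big(\II(\xi,\sigma-p)\big). \]
The left side has a pole of order at most $m+1$. The right side has a pole of order $m+1+j$ unless $d_p\gamma(\II(\xi,g))=0$.
\end{proof}

The following condition will take the place of hypothesis (H).
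\begin{itemize}
\item[(A)] No non-zero section of $K+(n-1)H$ vanishes to order $\ge n-1$ at the general point $x$.
\end{itemize}
A section $\omega$ vanishing to that order is a section of $K_{X_1}+(n-1)M$. Through $\tau_x$ it becomes a rational section of $K_{\P^n}(n-1)$, that is, a homogeneous rational function $R_\omega$ of degree $-2$.

Call an isolated base point \emph{curvilinear} if its ideal is $(a_1,\dots,a_{n-1},a_n^e)$ in local coordinates. It is resolved by $e$ blow ups of points. Each adds $n-1$ times the exceptional divisor to $K$ and subtracts it once from $M$, so $K+(n-1)M$ is unchanged. In particular, curvilinear points produce no poles of $R_\omega$.

\begin{lemma}\label{poles}
Let $n=3$ and let $G$ be a pole of $R_\omega$. Then $G$ is polar. If its general direction has rank $\ge2$, the pole is simple and $G$ is swept out by the lines $\P(\II(g,t_x))$, where the direction $g$ describes a curve of directions of rank two.
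\end{lemma}
\begin{proof}
The centre of $G$ on $X_1$ lies in the base locus, since otherwise it is a divisor on $X_1$, where $\omega$ is regular. Suppose the rank is at least two. By \eqref{db}, a general point of the centre is curvilinear, or the base scheme is a smooth curve there. The first case gives no pole. In the second, $G$ is the exceptional divisor of the blow up of the curve. This blow up subtracts that divisor once from $K+2M$, so the pole is simple. The fibre over $y$ is mapped onto the line $\P(\operatorname{im}d_y\mathfrak b)=\P(\II(g(y),t_x))$.
\end{proof}

\begin{lemma}\label{lines}
Let $Z\subset X$ be an irreducible subvariety through a general point. Suppose that the spaces $T_x$, for general $x\in Z$, are hyperplanes of a fixed subspace $U$, and let $I$ be their intersection. Then $\pi_I$ maps the general fibre of $\pi_U|_X$ birationally onto a line.
\end{lemma}
\begin{proof}
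Let $C$ be a general fibre of $\hX\to V/U$. It is an irreducible affine curve, and a linear form cutting $T_x$ on $U$ is a function of degree one on $C$, because $\tau_x$ is birational. These forms make up an irreducible family spanning $(U/I)^*$. The divisor of poles on $C$ of a form in $(U/I)^*$ is constant, and maximal, outside finitely many hyperplanes. So all these forms have at most a simple pole, at one fixed point of the smooth completion of $C$.
\end{proof}

\subsection{Composite varieties, pencils and nets}

We call $X$ \emph{composite} if there is a subspace $0\neq W\neq V$ with $\dim(T_x\cap W)\ge\frac12\dim W$. Equivalently, $\dim\pi_W(\hX)\le\frac12\dim V/W$. Terracini's lemma then forces equality.

\begin{prop}\label{composite}
A Bronowski curve is a twisted cubic. A composite Bronowski surface or threefold is a Verra variety over a Bronowski variety, or is of type \textup{(J2)}.
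\end{prop}
\begin{proof}
For $n=1$, Lemma \ref{tangent} shows that the only polar point is the image of $x$. So $\P(T_x)$ cuts the divisor $2x$ on $\tX$, and the degree is three.

Let $X$ be composite, with $\dim W=2r$ and $Y=\pi_W(X)$. We have $r<n$ since $X$ is non-degenerate. The birational map $\hX\to V/T_x$ covers $\widehat Y\to V/(T_x+W)$. Hence $Y$ is Bronowski, and a general fibre $\Phi$ of $\hX\to\widehat Y$ is irreducible. After a translation, $\Phi\subset W$ projects birationally onto $W/(T_x\cap W)$. If $r=1$, then $T_x\cap W$ is a general point of $\P(W)$, as $X$ is not a cone, so $\Phi$ is a line.

Let $n=3$ and $r=2$. We may assume that $\Phi$ is not a plane. By the case $r=1$, we may also assume that the lines $P_x=\P(T_x\cap W)$ do not all meet a fixed line. Two general lines $P_x$ are disjoint. So no component of the curve at infinity $\Gamma\subset\P(W)$ of $\Phi$ is coplanar with $P_x$, and each component projects onto the line at infinity. By (F1), $\Gamma$ is irreducible of degree $e=\deg\Phi\geq2$, and it projects birationally from $P_x$. Thus $P_x$ is $(e-1)$-secant to $\Gamma$, and two such projections place $\Gamma$ on a smooth quadric. If $e\ge4$, all the $P_x$ lie in one ruling of this quadric, which we have excluded. So $e\le3$.

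We claim that $\Gamma$ does not depend on $\Phi$. Otherwise $P_x$ meets the curves $\Gamma$ in moving points and lies on the surface they sweep out, so the $P_x$ form a one-parameter family. This family contains the lines at infinity of the tangent planes of $\Phi$. Hence $\Phi$ is developable, it is not a cylinder, and the $P_x$ are the tangent lines of $\Gamma$. This determines $\Gamma$, proving the claim.

If $e=2$, all the $P_x$ lie in the plane of $\Gamma$, which is impossible. So the closure of $\Phi$ is a non-degenerate cubic surface in $\P^4$ whose tangent planes are bisecant to $\Gamma$. It is not $S(1,2)$, which meets a general tangent plane, away from the point of contact, only in a reduced ruling. Hence $\Phi$ is a cone over $\Gamma$, and $X$ is the join of $\Gamma$ with the curve of vertices.
\end{proof}

\begin{lemma}\label{pencil}
Let $n\in\{2,3\}$ and let $X$ be non-composite. Suppose that the general member of a fixed pencil $t:X\tor\P^1$ is mapped by $\tau_x$ onto a hyperplane. Then $X$ is a smooth rational normal scroll, or $X=\P^1\times Q$ with $Q\subset\P^n$ a quadric.
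\end{lemma}
\begin{proof}
Let $\Lambda=\{\lambda\in V^*:t\lambda\in V^*\}$ and $c=\dim\Lambda$. Since $t$ is a ratio of two forms in $T_x^\perp$, some non-zero $\lambda\in\Lambda$ vanishes on $T_x$. So the map $X\tor\P^{c-1}$ given by $\Lambda$ is not dominant, and $c\ge3$. By (F3), $X$ lies on a scroll $\Sigma$ of degree $c\le n+2$. If $c=n+2$, then $X=\Sigma$.

If $\Sigma=\P^1\times\P^n$, then $X=\P^1\times Q$ for a hypersurface $Q$. The degree of $\tau_x$ is that of a general internal projection of $Q$, so $Q$ is a quadric.

In the remaining cases $\Sigma$ is a cone, with vertex $\P(W)$, over a smooth scroll $\Sigma_0$. If $\Sigma_0$ is a twisted cubic or a quartic surface, $X$ is composite. Otherwise $\Sigma_0$ is $S(1,2)$, $S(1,1,1)$ or $S(1,1,2)$. On these $\Lambda$ defines a dominant map, so $\pi_W(X)\neq\Sigma_0$, and again $X$ is composite.
\end{proof}

\begin{lemma}\label{net}
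Let $\phi:X\tor\P^2$ be dominant, and let $A$ be the space of linear forms on $\P^2$. Suppose that the preimage $S_\lambda$ of a general line $\lambda=0$ spans a space of codimension $\ge2$. Then $V^*\supset k_0A+k_1A$ for some $k_0,k_1$ with non-constant ratio.
\end{lemma}
\begin{proof}
Assume that $\phi$ is a morphism on $\tX$, and put
\[ B=H^0(H-\phi^*\mO(1)),\qquad B_\lambda=\{q\in B:q\lambda\in V^*\}. \]
As $S_\lambda$ passes through two general points, Terracini's lemma gives $\dim B_\lambda=2$. We must show that $B_\lambda$ is constant. Suppose it is not.

Let $A_x\subset A$ be the pencil vanishing at $x$. For general $\lambda\in A_x$, the spans of $S_\lambda$ and $T_x$ lie in a common hyperplane. So $A_x$ is the pull-back under $\tau_x$ of a pencil of hyperplanes. That is, $q_xA_x\subset T_x^\perp$ for some non-zero $q_x\in B$, and necessarily $q_x(x)=0$.

Thus two general lines $\P(B_\lambda)$ meet, in a point $q_x$. They do not all pass through one point, because $q_x(x)=0$. So they lie in a plane $\P(B')$, and $\lambda\mapsto B_\lambda$ is a rational map from $\P(A)$ to the dual plane. It sends lines into lines and its image is not contained in a line, so it is a projectivity. Hence there are bases $q_i$ of $B'$ and $\lambda_i$ of $A$ such that $(\sum\alpha_iq_i)(\sum\beta_i\lambda_i)\in V^*$ whenever $\sum\alpha_i\beta_i=0$. These tensors span the traceless part of $B'\otimes A$.

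Moreover $q_x=\sum\lambda_i(x)q_i$, so $q_x(x)=0$ says that $\sum\lambda_iq_i$ is the zero section. Therefore $B'A\subset V^*$, which contradicts $\dim B_\lambda=2$.
\end{proof}

We end with a lemma on quadrics in $\P^3=\P(U)$. Let $\Lambda\subset S^2U^*$ have dimension seven and annihilator $O\subset S^2U$. The members of $\Lambda$ singular at $x$ form a system $\Lambda_x$ of conics on $\P(U/x)$, whose annihilator is the image $O_x$ of $O$ in $S^2(U/x)$. A homaloidal net of conics is either \emph{ordinary}, with exactly three base points, not collinear, or \emph{special}, containing $l^2$ and $ll'$ for independent linear forms $l,l'$. In the special case the point $l=l'=0$ is a base point, since otherwise the map has degree two.

\begin{lemma}\label{quadrics}
Let $Q$ be $\P^3$ or an irreducible quadric surface, and let $\Lambda_x$ be a homaloidal net for general $x\in Q$. If $Q=\P^3$, or if all tensors in $O$ are singular, then $O$ is as in \textup{(V)}.
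\end{lemma}
\begin{proof}
Suppose that all tensors in $O$ are singular. By Bertini's theorem, a linear system of singular quadric surfaces has a common singular point, a fixed plane, or a base line along which the tangent plane is fixed. So $O\subset S^2U_0$ for a hyperplane $U_0$, or $O\subset vU+\spn{w^2}$ with $v,w$ independent. In the first case $O\cong O_x$, so $O$ is spanned by three squares as in (V), or it falls under the second case.

In the second case $\Lambda_x$ is special with base point $v$, so $v^2-xc\in O$ for some $c$. Reducing modulo $v$ gives $c=\lambda v$. Now $O\not\subset vU$, since otherwise $\Lambda_x$ consists of the conics singular at $v$. If $\lambda\neq0$ for general $x$, the tensors $v(v-\lambda x)$ would span $O$. Hence $v^2\in O$, and $O=\spn{v^2,va,w^2+vb}$.

Now let $Q=\P^3$, and suppose that the singular tensors form only a curve in $\P(O)$. A base point $b$ of $\Lambda_x$ gives a tensor $o\in O$ with $o\equiv b^2$ modulo $x$. If $o$ has rank two or three, $x$ lies on a line or a conic determined by $o$. As $x$ is general, $o$ is therefore one of the finitely many squares in $\P(O)$. If $\Lambda_x$ is ordinary, $O$ is spanned by three squares. If it is special, the point $l=l'=0$ comes from a fixed $v^2\in O$, and $O$ has rank $\le1$ modulo $\spn{v,x}$ for general $x$. Then $O$ has rank $\le1$ modulo $v$, so $O\subset vU+\spn{w^2}$. In both cases all of $O$ is singular, a contradiction.
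\end{proof}

\section{The case of surfaces}\label{sec:surf}

Surfaces enter as the bases of Verra threefolds. The following is a version of \cite[Theorem 4.1]{cr} under the Bronowski hypothesis. It has one further case; see Remark \ref{sextic}.

\begin{prop}\label{surfaces}
A Bronowski surface is OADP. It is a smooth quartic scroll, a Verra surface over a twisted cubic, or the image of $\P^2$ under a six-dimensional space of cubics containing all the multiples of a pencil of conics. Conversely, every non-defective surface in this list is OADP.
\end{prop}
\begin{proof}
The converse follows from Section \ref{sec:examples}, so it suffices to establish the list. If $X$ is ruled by lines, apply Lemma \ref{pencil} and Proposition \ref{composite}.

Assume that $X$ is not ruled. By (F2), no direction has rank zero and $\dim\II\ge2$, so only finitely many directions have rank one. By \eqref{db}, a base curve of $\mathfrak b$ would map into a line through $x$. This is impossible, since $X$ is not ruled and $\P(T_x)$ avoids any given finite set. So all base points are curvilinear, $R_\omega$ has no poles, and (A) holds.

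The sectional genus $h^0(K+H)$ is therefore at most one. It is not zero, since $X'$ would then be ruled or the Veronese surface. So $K+H$ is effective and $(K+H)H=0$. On the minimal resolution this forces $K+H=0$, for otherwise some component of this divisor would be a $(-1)$-curve contracted by $\nu$. Thus $\tX$ is a weak Del Pezzo surface. If it has a birational morphism to $\P^2$, then $V^*$ is a space of cubics and Lemma \ref{net} gives the result.

It remains to exclude that $\tX$ is the minimal resolution of a quadric $Q\subset\P^3$. In that case $V^*=\Lambda/\spn Q$, where $\Lambda$ is a base point free space of quadrics of dimension seven. So $O$ contains no square, and $\Lambda_x$ is homaloidal for general $x\in Q$. By Lemma \ref{quadrics}, $O$ contains a non-singular tensor.

Suppose $\Lambda_x$ is ordinary. One base point lies off the line $E\subset\P(U/x)$, and gives a base point $y\neq x$ on $X$. The member of $\Lambda_x$ singular there cuts two distinct points on $E$. But by \eqref{db} it annihilates $\II(g(y),t_x)$, so its restriction to $E$ is singular, a contradiction.

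So $\Lambda_x$ contains $l^2$ and $ll'$. The planes $l$ lie in the base locus of $O$, viewed as a net of quadrics in the dual space. They therefore form a one-parameter family, and $l$ is constant as $x$ moves on a curve of $Q$. The line $l=l'=0$ passes through $x$ and is not contained in $Q$, as there are no base curves. Hence it varies along this curve, and $\Lambda$ contains three independent multiples of $l$. This means that the subspace $O_l\subset O$ of tensors supported on the plane $l=0$ has dimension at least two. If $O_l$ varies with $l$, all of $O$ is singular. If it does not, it is supported on a line and so contains a square. Both are contradictions.
\end{proof}

\begin{remark}\label{sextic}
The cubics $x_0\spn{x_1,x_2}\spn{x_0,x_1,x_2}+\spn c$, with $c$ general, have three collinear base points. They give an OADP surface of degree six which is not ruled: a non-normal projection of a weak Del Pezzo sextic. It does not appear in the list of \cite[Theorem 4.1]{cr}, which is why we have not relied on that theorem.
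\end{remark}

\section{The second fundamental form}\label{sec:II}

\subsection{First considerations}

In this section and the next, $X$ is a Bronowski threefold which is \emph{not composite and not in family} (II). Lemma \ref{pencil} gives:
\begin{itemize}
\item[(P)] No fixed pencil of surfaces on $X$ is mapped by $\tau_x$ to a pencil of planes. In particular, $X$ is not a scroll in planes.
\end{itemize}
We shall prove that $X$ is of type (J1) or satisfies (A), distinguishing cases by the least rank of a direction. Let $S\subset\tX$ be a general hyperplane section and $\Delta\subset S$ a general curve section.

\begin{lemma}\label{adjoint}
Suppose $h^0(K+H)=0$. Then $q(S)=p_g(S)=0$, restriction gives isomorphisms
\[H^0(K+2H)\cong H^0(K_S+H)\cong H^0(K_\Delta),\]
and $h^0(\tX,H)=h^0(\Delta,H)+2$. If $|K+2H|$ maps $X$ onto a curve, it is composed with a pencil of quadric surfaces.
\end{lemma}
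\begin{proof}
The first assertions follow from the restriction sequences, the rationality of $\tX$ and Kawamata--Viehweg vanishing. In the last, the pencil is rational. So the moving part of $|K+2H|$ consists of $g(\Delta)-1$ of its members, and it has degree $2g(\Delta)-2$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{rank2}
If all directions have rank at least two, then \textup{(A)} holds.
\end{prop}
\begin{proof}
We claim that the divisors described in Lemma \ref{poles} all lie in one plane. This is clear if $\dim\II\le3$. If $\dim\II=4$, the kernel of $\II$ is a pencil in $S^2t_x$, and the directions of rank two are the factors of its reducible members. If there are infinitely many, all members are reducible. A common factor would have rank at most one, so the pencil lies in $S^2P$ for a two-dimensional $P\subset t_x$. All directions of rank two then lie in $P$, and $\dim\II(P,t_x)=5-2=3$. This proves the claim.

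So $R_\omega$ has degree $-2$ and a denominator of degree at most one. Hence $R_\omega=0$.
\end{proof}

\subsection{The developable case}

Suppose that $X$ is swept out by a family of lines $L_b$, $b\in B$, with exactly one through a general point. We take for $\tX$ the corresponding $\P^1$-bundle over a smooth projective surface $B$. A point $z\in L_b$ is a \emph{focus} if $\psi_z:t_bB\to V/\widehat L_b$ is not injective.

\begin{lemma}\label{foci}
Each component $Z\subset X$ of the locus of foci of the general lines is a curve. If $Z$ is described by a focus $z(b)$ depending rationally on $b$, then $Z$ spans a plane $\P(W)$, and $T_x\cap W=\spn{z(b)}$ for general $x\in L_b$.
\end{lemma}
\begin{proof}
Since $X$ is not a cone, $Z$ is not a point and is not contained in $\P(T_x)$. The map $\tau_x\circ\nu$ is ramified along the divisor of foci, so it contracts this divisor by (F1). If $Z$ were a surface, the lines $L_b$ would be tangent to it. Their images would then be tangent lines of the curve $\tau_x(Z)$, and could not fill $\P^3$. So $Z$ is a curve.

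If $z(b)$ is rational, its Stein factorization gives a pencil of irreducible cones on $X$ with vertices on $Z$. By (P), their images form a pencil of cones of degree at least two. By Bertini's theorem, every member contains the locus of vertices $\tau_x(Z)$. If this locus were not contained in a line, each member would be the cone over it. A general chord would then lie on two members, hence on all, which is absurd.

Therefore the span $W$ of $Z$ satisfies $\dim(T_x\cap W)\ge\dim W-2$. Also $z(b)\in T_x\cap W$. As $X$ is not composite, $\dim W=3$ and $\dim(T_x\cap W)=1$.
\end{proof}

\begin{prop}\label{rank0}
If some direction has rank zero, $X$ is of type \textup{(J1)}.
\end{prop}
\begin{proof}
By (P), the fibres of the Gauss map are lines. As $T_x$ is constant along $L_b$, the foci are the two roots of a $2\times2$ determinant, and $T_x$ contains the tangent line of $Z$ at each focus. By Lemma \ref{foci}, neither root is rational in $b$. So the two foci are distinct and describe one irreducible curve $Z$. Thus $X=\Sec Z$, and a general point of $X$ lies on one chord.

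Let $T_1,T_2,T_3$ be the tangent spaces of $\widehat Z$ at general points $z_1,z_2,z_3$. They are independent. Since $\tau_x$ is birational, the projection from $T_1+T_2$ maps $Z$ birationally onto an OADP curve, that is, a twisted cubic. A tangent line of the twisted cubic cuts on it just twice the point of contact. So the hyperplanes through $T_1+T_2+T_3$ cut one moving point, and have fixed multiplicity two at each $z_i$. For the same reason, any other fixed point lies in $T_1+T_2$, and by symmetry in $T_1+T_3$ and $T_2+T_3$. This is impossible. Hence $Z$ has degree seven.
\end{proof}

\subsection{The rank one case}

Suppose now that the least rank is one. By (F2) and (P), $\II$ has no fixed line. For a direction $g$ of rank one we write $\II(g,\cdot)=\alpha(\cdot)\,\mathbf n$, with $\alpha\in t_x^*$ and $\mathbf n\in V/T_x$.

\begin{lemma}\label{ruled}
All directions of rank one have the same image $\spn{\mathbf n}$. Exactly one of them is asymptotic, and it is the direction of a line contained in $X$.
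\end{lemma}
\begin{proof}
\emph{Step 1: the case $\dim\II\le2$.} The third fundamental form is non-zero, and each of its members is a binary cubic, by (F2). The derivatives of such a cubic cannot span $\II$, as no direction has rank zero. So $\dim\II=2$ and the cubic is a cube $v^3$, where $v^2$ is the only square in $\II$. The third osculating space is thus a hyperplane $\xi=0$, and the fourth fundamental form is $\spn{v^4}$.

It follows that $\xi=\xi(s)$ depends on a single local function $s$, with $ds$ proportional to $v$. By differentiation, $\xi^{(j)}$ vanishes on the $(3-j)$-th osculating space but not on the next. Put
\[ W_s=\spn{\xi,\xi',\xi'',\xi'''}^\perp\subset U_s=\spn{\xi,\xi',\xi''}^\perp. \]
The level surface $S_s$ lies in $\P(W_s)=\P^3$. For $x\in S_s$ we have $T_x\subset U_s$, and $T_x\cap W_s$ is the tangent space of $S_s$.

Let $W^\perp$ be the span of the curve $\xi(s)$, and let $\rho$ be its dimension. Then $\dim\pi_W(\hX)\le\rho-3$, so $\rho\ge7$ because $X$ is not composite. General osculating spaces of dimensions three and four of the curve $\xi$ are therefore independent. That is, $W_t\to V/U_s$ is onto for general $s,t$.

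Suppose that the surfaces $S_s$ are not developable, and apply Lemma \ref{lines} to $S_s$ and $U=U_s$. As $S_s$ is not a cone, $I\cap W_s=0$, so $\dim I\le1$. As $S_t$ is not a cone, $\pi_U$ is dominant on it, and the fibre $C$ through a general $y\in S_t$ is transverse to $S_t$. Since $v^2\in\II$, the curve $C$ is not a line. But $\pi_I(C)$ is a line, so $I\ne0$ and $I$ lies in the osculating plane of $C$ at $y$. Thus $\xi(t)$ vanishes on $I$ for all $t$, and $I\subset W\subset W_s$, a contradiction.

So the $S_s$ are developable, and they are not planes. In suitable coordinates $\II=\spn{v^2,u^2+vw}$. The directions of rank one are those with $v=0$, and they have the same image. The only asymptotic one is the ruling of $S_s$.

\emph{Step 2: uniqueness when $\dim\II\ge3$.} If $\alpha(g)\neq0$, take coordinates with $\alpha=w$ and $g=(0,0,1)$. Then $\II$ is spanned by a form $w^2+q(u,v)$ and at least two forms in $u,v$. So $E$ is mapped onto a surface with degree at least two, against (F1). Thus $g$ is asymptotic. If $g'$ is a second such direction, either $\II(g,g')=0$ and $\II$ has a fixed line, or both have image $\spn{\mathbf n}$. In the latter case the quadrics annihilating $\mathbf n$ are singular at $g$ and $g'$, so $\dim\II\le2$. Hence $g$ is unique.

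\emph{Step 3: a normal form.} Regard $x$ as a local parametrization of $X$ with values in $V$, and $g$ as a vector field. When $\II(\xi,\eta)=0$, define the vector field $D(\xi,\eta)$ by $\xi\eta x\equiv D(\xi,\eta)x$ modulo $x$. Suppose that the integral curves of $g$ are not lines, so that $h=D(g,g)$ is independent of $g$.

Let $e,g$ span $\ker\alpha$, and put $\kappa=\alpha(D(e,g))$ and $\iota=\alpha([e,g])$. The identity $eggx=gegx+[e,g]gx$, read modulo $T_x$, gives
\[ \II(e,h)=(\kappa+\iota)\mathbf n. \]
If $\alpha(h)\neq0$, some $e-\lambda g$ would be conjugate to both $g$ and $h$, and so have rank at most one. Hence $\alpha(h)=0$ and we may take $e=h$. Then $\kappa+\iota\ne0$, as $\II$ has no fixed line. Choose $f$ with $\alpha(f)=1$. Since $\dim\II\geq3$, we have $\II(e,f)\notin\spn{\mathbf n}$. Computing in two ways modulo $T_x$ and $\mathbf n$,
\begin{align*}
geex&\equiv(\kappa+\iota)\,gfgx\equiv(\kappa+\iota)\,fggx\equiv(\kappa+\iota)\II(e,f),\\
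geex&=egex+[g,e]ex\equiv(\kappa-\iota)\II(e,f)-\iota\II(e,f).
\end{align*}
So $\iota=0$ and $\kappa\ne0$. This says that $\ker\alpha$ is integrable and that $T_x=\spn{x,gx,g^2x,g^3x}$.

Choose coordinates $(w,a,b)$ with $\partial_w$ proportional to $g$ and $\partial_a\in\ker\alpha$. Then $\partial_ax=P_2x$ and $\partial_bx=P_3x$, where $P_i$ is a differential operator in $\partial_w$ of order exactly $i$. (This is the linear system familiar from the KP hierarchy.) We scale $a,b$ so that the leading coefficients are $1$ at the origin. All derivatives of $x$ lie in the span of the $\partial_w^ix$, so at a general origin $x,\partial_wx,\dots,\partial_w^7x$ is a basis of $V$. Give $w,a,b$ the weights $1,2,3$. By Taylor's formula, the $k$-th coordinate of $x$ in this basis is $p_k$ plus terms of weight $>k$, where
\[ \sum p_k\zeta^k=\exp(w\zeta+a\zeta^2+b\zeta^3). \]

Let $\mathcal P$ be the space of polynomials in $\zeta$ of degree at most three. Under weighted rescaling, the generically injective map $\hX\to V/T_x$ converges locally uniformly to
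\[ \Psi:\mathcal P\to(\C[\zeta]/\zeta^8)/\mathcal P,\qquad P\mapsto e^P. \]
So $\Psi$ cannot be finite of local degree two at any point. We now exhibit such a point.

\emph{Step 4: a fold of $\Psi$.} Let $m$ be a root of
\[ 35m^3-60m^2+35m-7, \]
which is irreducible over $\mathbb Q$ by Eisenstein's criterion at $5$ for the reversed polynomial. Put
\[ e_2=1-m,\qquad e_3=e_2-\frac1{5m},\qquad t(\zeta)=1+\zeta+e_2\zeta^2+e_3\zeta^3,\qquad s(\zeta)=t(-\zeta). \]
Write $t=\prod(1+\alpha_i\zeta)$. Newton's formulas give
\[ \textstyle\sum\alpha_i^5=1+5(e_3-e_2)m=0,\qquad \sum\alpha_i^7=1+7(e_3-e_2)(m^2+e_3)=0. \]
As $\log(s/t)$ is odd, it follows that $s/t\equiv e^P$ modulo $\zeta^8$ for some $P\in\mathcal P$. The polynomials $s,t$ are coprime cubics, because $e_3\neq0,e_2$. Hence the kernel of $d_P\Psi:A\mapsto As/t$ is spanned by $t$.

The second derivative in this direction is $t^2e^P\equiv st$. If it lay in the image of $d_P\Psi$, we would have $st^2\equiv As+Bt$ modulo $\zeta^8$ with $A,B\in\mathcal P$. But the coefficient of $\zeta^7$ in $st^2$ is
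\[ e_3(e_2^2-3e_3)=e_3\,\frac{5m^3+5m^2-10m+3}{5m}\neq0. \]
So $\Psi$ has a fold at $P$, of local degree two. This contradiction shows that the integral curves of $g$ are lines.
\end{proof}

\begin{prop}\label{rank1}
If the least rank of a direction is one, then \textup{(A)} holds.
\end{prop}
\begin{proof}
Take for $\tX\to B$ the $\P^1$-bundle of the lines of Lemma \ref{ruled}. Let $L=L_b$ be the line through $x$, with direction $g$. The tangent spaces along $L$ span a five-dimensional space $U=U_b$, with $U/T_x=\spn{\mathbf n}$. We have $h^0(K+H)=0$, and $K+2H$ is pulled back from $B$. Suppose (A) fails, with section $\omega\neq0$. Then $\omega$ vanishes to order at least two along $L$.

The $2\times2$ minors of $\psi_y:t_bB\to U/\widehat L$ are binary quadrics defining the non-constant map $y\mapsto T_y$. So $L$ has at most one focus. Let $C$ be a general fibre of $\pi_U$. It is the preimage under $\tau_x$ of a general line through $\mathbf n$.

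\emph{Case 1: there is no focus.} The cokernel of $\psi$ is $\mO_L(2)$, so the spaces $T_y$ envelope a conic and their intersection is $I=\widehat L$.

The curve $C$ is not one of the lines $L_{b'}$. Otherwise $b'\mapsto L_{b'}\cap\P(U)$ would be a section, immersive since $\psi$ is injective. Its tangent space would give $\dim(U_b\cap U_{b'})\ge3$, against Terracini's lemma.

The scheme $\nu^{-1}(L)$ is the reduced fibre over $b$ together with finitely many points. Indeed, $\nu$ is an immersion along the fibre, and no other curve maps onto the general line $L$. Nor is any curve contracted to a point of $L$, since that point would describe a surface as $b$ varies. By Lemma \ref{motion}, the isolated points are curvilinear.

Resolve this scheme. Let $E_L$ be the divisor over the fibre, $H_L$ the moving class of the hyperplanes through $L$, and $K'$ the new canonical class. Then
\[ K'+2H_L=(K+2H)-E_L. \]
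The curves $C$ are rational and cover $X$, so $K'C\le-2$. By Lemma \ref{lines}, $H_LC=1$. Using $\omega$ we get
\[ 2E_LC\le(K+2H)C\le E_LC, \]
so $(K+2H)C=0$.

Since (A) fails, $h^0(K+2H)\ge2$. The map given by $|K+2H|$ contracts both the lines and the curves $C$, so its image is a curve. By Lemma \ref{adjoint}, its fibres are quadrics, and they are smooth because $L$ has no focus. Their images under $\tau_x$ are unions of lines through $\mathbf n$. A linear image of a smooth quadric which is a cone is a plane. This contradicts (P).

\emph{Case 2: there is one focus $z$.} By Lemma \ref{foci}, $z$ describes a curve $Z$ spanning a plane $\P(W)$, with $T_x\cap W=\spn z$. So $Y=\pi_W(X)\subset\P^4$ is a surface, $U+W=T_x+W$, and $U\cap W$ is the tangent space of $\widehat Z$ at $z$.

We claim that $Y$ is not developable. It is not a cone, as $X$ is not composite. Suppose that $\widehat Y=\{\lambda c(s)+\mu c'(s)\}$, in coordinates $y_0,\dots,y_4$ with $c_i(s)=s^i+\cdots$, and that the tangent space at the image of $x$ is $y_3=y_4=0$. The curve $C_Y$ on which $y_3,y_4$ take general constant values is irreducible, because $\tau_x$ is birational. Solving for $\lambda,\mu$ shows that $y_0,y_1,y_2$ have poles of orders $4,3,2$ on $C_Y$ at $s=0$.

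The curve $C$ dominates $C_Y$. Otherwise it would be a line $L_{b'}$, and $\tau_x(L_{b'})$ would contain two points of the fixed line $\tau_x(\P(W))$, namely $\mathbf n$ and $\tau_x(z(b'))$. Now take a linear form vanishing on $I+W$ but not on $T_x$, where $I=\bigcap_{y\in L}T_y$. It has a pole of order at least two on $C_Y$, against Lemma \ref{lines}. This proves the claim. In particular, the second fundamental form of $Y$ has a basis of two quadrics $q_2,q_3$.

Parametrize $X$ near $L$ by $z(u)+\lambda k(u,v)$, with $L=\{u=v=0\}$. A suitable basis of $U^\perp$ has leading terms
\[ u^2+\lambda q_1(u,v),\qquad\lambda q_2(u,v),\qquad\lambda q_3(u,v) \]
along $L$, while a form in $T_x^\perp\setminus U^\perp$ vanishes simply there. So the exceptional divisor $E_L$ of the blow up of $L$ is mapped onto the exceptional plane of the blow up of $\P^3$ at $\mathbf n$. By (F1) they define the same valuation. Along it, $\omega$ has order at least $2+1-2=1$ as a section of the canonical bundle twisted by $\tau_x^*\mO(2)$. Computed from $\P^3$, this order is $\mult_{\mathbf n}R_\omega+2$. Hence
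\begin{equation}\label{multn}
\mult_{\mathbf n}R_\omega\ge-1.
\end{equation}

On the other hand, every pole $G$ of $R_\omega$ is a cone with vertex $\mathbf n$. To see this, let $g_0$ be its general direction. If $\mathbf n\in\II(g_0,t_x)$, apply Lemma \ref{tangent}. If not, then $g_0\in\ker\alpha$, since $\II(g_0,g)=\alpha(g_0)\mathbf n$, and $g_0$ has rank at least two by Lemma \ref{ruled}. By Lemma \ref{poles}, $G\subset\P(\II(\ker\alpha,t_x))$. This space is at most a plane and contains $\mathbf n$, so $G$ is a plane through $\mathbf n$.

Thus the denominator of $R_\omega$ has multiplicity at $\mathbf n$ equal to its degree. The numerator has degree two less, so $\mult_{\mathbf n}R_\omega\le-2$. This contradicts \eqref{multn}.
\end{proof}

\section{The case of small sectional genus}\label{sec:genus}

We keep the assumptions of Section \ref{sec:II}.

\begin{lemma}\label{scrolls}
Suppose that $X$ has a dominant map to $\P^2$ whose general fibre is a line, and that the preimage of a general line has degree four. Then $X$ belongs to \textup{(IV)}.
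\end{lemma}
\begin{proof}
A quartic surface spans at most a $\P^5$, so Lemma \ref{net} gives $k_0A+k_1A\subset V^*$. This space has dimension six, or it has dimension five and we may take $k_1/k_0=a_1/a_0$. The Pl\"ucker coordinates of the fibre over $a$, written without common factor, are quartics in $a$.

In the first case, $X$ projects from a line into $\P^1\times\P^2$, and onto it because $X$ is not composite. The fibre over $a$ is then $\{(k\otimes a,\Theta(a)k)\}$, where $\Theta$ is a matrix of rational functions of degree one. Its Pl\"ucker coordinates are the $a_ia_j$, the entries of the $a_i\Theta$, and $\det\Theta$. Their common denominator is therefore a quadric $q$, and $P=q\Theta$ gives the first form in (IV).

In the second case, the projection from a plane onto $S(1,2)$ contracts the fibres. The fibre over $a$ is spanned by vectors $(a_0^2,\dots,a_1a_2,w(a))$ and $(0,z(a))$. Scaling $z$ so that the Pl\"ucker coordinates are quartics makes $z$ quadratic and $r=w\wedge z$ quartic.
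\end{proof}

\begin{prop}\label{small}
If \textup{(A)} holds, then the genus $g$ of $\Delta$ is at most four, $X$ has degree $d=N+g-2$, and $X$ belongs to \textup{(III)}, \textup{(IV)} or \textup{(V)}.
\end{prop}
\begin{proof}
Multiplying by a tangent hyperplane shows that $h^0(K+H)=0$, so Lemma \ref{adjoint} applies. By (A), the $g$-dimensional space $H^0(K+2H)$ injects into the space of $1$-jets at $x$. So $g\le4$, and for $g\ge1$ the adjoint map $\phi:X\tor\P^{g-1}$ is dominant. We choose $\tX$ so that the moving part $A$ of $|K+2H|$ is base point free. Then $AH^2=2g-2$.

Since $h^0(\Delta,H)\ge6>g$, the bundle $H|_\Delta$ is non-special. Hence $d=N+g-2\ge g+5$. The surface $S$ is rational, since $q(S)=0$ and $K_SH=2g-2-d<0$. If $g=0$, then $X'$ has minimal degree and is a scroll in planes, against (P).

\emph{Genus one and two.} We first show that $X'$ has a pencil of quadric surfaces. For $g=2$ this is Lemma \ref{adjoint}. For $g=1$ we have $X'\subset\P^{d+1}$ with $d\ge6$. If $X'$ is smooth, it is a Del Pezzo threefold. By \cite{fu} it is $\P^1\times\P^1\times\P^1$, a hyperplane section of $\P^2\times\P^2$, the quadratic Veronese threefold, or its internal projection. The first is in (II) and the others are defective.

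So $X'$ has a singular point, which is not a vertex. The projection from it has degree at most $d-2$ in $\P^d$, so it is birational onto a threefold of minimal degree. This is not the cone over the Veronese surface, as $X$ is not composite. It is thus a scroll, and its planes give a pencil of surfaces on $X'$, each contained in a $\P^3$. The elliptic normal curve $\Delta$ has no trisecant lines, so by (P) these surfaces are quadrics.

By (F3), the spans of the quadrics sweep out a rational normal scroll $\Sigma$, the image of a bundle $\P(\mathcal E)$ of degree $e=N-3\geq4$. The class of $X'$ is $2H+bF$, with $b=d-2e=g+1-e$. No line meets both $X'$ and all its tangent spaces, for $X$ would then be composite. In particular, the vertex of $\Sigma$ is at most a point.

If the general quadric is smooth, its discriminant has degree $2e+4b\ge0$, so $e\le2g+2$. If it is a cone, the vertices form a section of some degree $c$, and $c\ge2$ by the previous paragraph. The discriminant of the induced form of rank three has degree $2(e-c)+3b\ge0$, so $e\le3g-1$. There are three possibilities.

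If $e=4$, then $X=X'$ and Lemma \ref{quartic} applies.

If $e=5$, then $g=2$ and $X'$ is as in (III). By \eqref{cubic}, $\Sec X'$ is a cubic $f=0$ singular along $X'$. The polar quadric $\partial_xf=0$ contains $X'$ and is singular along its tangent space at $x$. It is therefore the cone over the image of the tangential projection of $X'$. Let $o$ be the centre of the projection $X'\to X$. Since $\tau_x$ is birational, $\partial_xf(o)=0$. The points $x$ span $\P^8$, so $o$ is a singular point of $f$, and $X$ is in (III).

If $e=6$, then $g=2$ and all the quadrics are smooth. So $X'$ is the image of $\P(\mathcal A)\times_{\P^1}\P(\mathcal B)$, where $\mathcal A,\mathcal B$ have rank two, $\mathcal E=\mathcal A\otimes\mathcal B$, and $\deg\mathcal A+\deg\mathcal B=3$. After exchanging and twisting them, $\mathcal A=\mO\oplus\mO(i)$ with $i$ odd and positive. Then $\mathcal B$ is a summand of $\mathcal E$, so $i\in\{1,3\}$. The value $i=3$ gives $\Sigma=S(0,0,3,3)$, which is excluded. For $i=1$, the map to $\P(\mathcal A)=\mathbb F_1\to\P^2$ satisfies Lemma \ref{scrolls}, because $\deg\mathcal B(1)=4$.

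\emph{Genus three.} The Hodge index theorem on $S$ gives $16\ge d\cdot A^2H$, and $d\geq8$. If $A^2H=1$, Lemma \ref{scrolls} applies to $\phi$. Otherwise $A^2H=2$, $d=8$, $X=X'$, and $H\sim2A$ on $S$. As $|A|$ is free with two-dimensional image, $H^1(\tX,-2A)=0$. So the constant section on $S$ lifts to a section of $H-2A$. Then $X$ projects onto the Veronese surface and is composite, a contradiction.

\emph{Genus four.} The Hodge index theorem on $S$ and on a general member of $|A|$ gives
\[ 36\ge d\cdot A^2H,\qquad (A^2H)^2\ge6A^3\ge6. \]
As $d\ge9$, we have $A^2H\in\{3,4\}$.

Suppose $A^2H=4$. Then $d=9$, $A^3\le2$, and $3A\sim2H$ on $S$. The class $D=(H-A)|_S$ satisfies $2D\sim A$, $D^2=1$ and $K_SD=-1$, so $h^0(D)\ge2$ by Riemann--Roch. By Lemma \ref{adjoint}, $\phi|_S$ is given by the complete system $|2D|$. So $\phi(S)$ is a quadric cone and $\phi|_S$ has degree two. Then $\phi$ has degree two, and a general hyperplane section is invariant under its involution. This is impossible, since hyperplanes separate points of $X$.

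Thus $A^2H=3$ and $A^3=1$. The map $\phi$ is birational, and it identifies $V^*$ with a space of cubics on $\P^3$ without fixed component. The moving intersection of two general members $f_1,f_2$ is the canonical curve $\phi(\Delta)$, a complete intersection of a quadric $q$ and a cubic. So the pencil $\spn{f_1,f_2}$ contains a member $ql$ with $l$ linear, and such members fill a hypersurface of $\P(V^*)=\P^7$.

The plane curve $l=f_1=0$ lies in the base locus, so $l$ is constant or moves in a pencil. In the second case, the multiples of $l$ in $V^*$ have dimension at least six. Those of $ll'$ then have dimension at least four, for general $l,l'$ in the pencil. So $V^*$ contains the ten-dimensional space of cubics singular along the axis of the pencil, which is absurd. Hence $l$ is constant and $V^*=l\Lambda+\spn c$, with $\dim\Lambda=7$.

As $X$ is not a cone, $\Lambda$ defines a generically finite map, so $\Lambda_x$ is a net. Since $l\Lambda_x\subset T_x^\perp$ and $\tau_x$ is birational, the map $\P^3\tor\P^2$ given by $\Lambda_x$ is dominant with irreducible general fibre. So $\Lambda_x$ is homaloidal, and $X$ is in (V) by Lemma \ref{quadrics}.
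\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{main}
Let $X\subset\P^7$ be an irreducible threefold, with arbitrary singularities.
\begin{itemize}
\item[(i)] $X$ is OADP if and only if it is non-defective and belongs to one of the families \textup{(I)--(V)}.
\item[(ii)] $X$ is Bronowski if and only if it is OADP or is of type \textup{(J1)} or \textup{(J2)}.
\end{itemize}
\end{theorem}
\begin{proof}
Let $X$ be Bronowski and not in (II). If it is composite, it is in (I) or of type (J2), by Propositions \ref{composite} and \ref{surfaces}. If it is not composite, Propositions \ref{rank2}, \ref{rank0} and \ref{rank1} show that it is of type (J1) or satisfies (A). In the latter case it is in (III), (IV) or (V), by Proposition \ref{small}. Both statements now follow from Proposition \ref{converse} and the fact that OADP varieties are Bronowski \cite[Corollary 4.5]{cr06}.
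\end{proof}

\begin{coro}\label{cor}
\textup{(i)} A Bronowski variety of dimension at most three with non-degenerate Gauss map is OADP.

\textup{(ii)} An OADP threefold which is not a Verra variety has geometric sectional genus at most four. If it is also normal, its degree is at most nine.
\end{coro}
\begin{proof}
A join has degenerate Gauss map, so (i) follows from Theorem \ref{main} and Propositions \ref{composite} and \ref{surfaces}. Statement (ii) is clear for family (II). Otherwise (A) holds and Proposition \ref{small} applies. For a normal OADP threefold $N=7$ by \cite[Proposition 2.3]{cr}, so $d=g+5\le 9$.
\end{proof}

\begin{remark}
The threefolds in (I)--(IV) are covered by lines. So an OADP threefold not covered by lines belongs to (V); this includes those of degree nine found in \cite{ce}. Taking $O=\spn{u^2,v^2,w^2}$ and $l,c$ general in (V) gives an OADP threefold of degree twelve which is not covered by lines. Normality is therefore needed in the degree bound.
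\end{remark}

The restriction on the dimension in Corollary \ref{cor}(i) cannot be relaxed.

\begin{example}\label{dim4}
Let $n=k+3\ge4$ and $c(s)=(1,s,s^2,s^3)$. Let $X\subset\P^{2n+1}$ be parametrized by
\[ \big(\lambda c(s),\ \mu c(t),\ r_1,\ r_1\lambda/\mu,\ \dots,\ r_k,\ r_k\lambda/\mu\big). \]
It is a Verra variety over the join of two twisted cubics, so $\adp(X)=2$. It is Bronowski: one inverts $\tau_x$ first on the join, and then linearly in the $r_i$.

Write $w_i,w_i'$ for the last $2k$ coordinates, and $W$ for the subspace on which the first eight vanish. The image of $T_x$ in $V/W$ determines $s$ and $t$, and $T_x\cap W$ determines $\lambda/\mu$. The form $w_i'-(\lambda/\mu)w_i$ takes the value $r_i/\mu$ on every vector of $T_x$ lying over $(c(s),0)$. So $T_x$ determines $x$, and the Gauss map is birational onto its image. Thus \cite[Conjecture 1.4]{mm} fails for secant lines in every dimension $n\ge4$.
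\end{example}

\end{document}
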